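\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact differential equation for fractional flow of steady two-phase flow in pore networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a differential equation that ties fractional flow to pressure and saturation in steady two-phase flow through pore networks. Its only coefficient is the number of independent loops in the network per slug of fluid. The equation rests on the exact steady state of a dynamic network model with a specified node rule, which we find for arbitrary topology, disorder, viscosity ratio and meniscus drag. It is solved in closed form for all saturations. Static capillary pressure is included exactly for tube bundles and perturbatively for general networks. The empirical equation of Knudsen and Hansen and the linear law for the co-moving velocity both follow as leading approximations, with their coefficients and corrections determined.
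\end{abstract}

\maketitle

When two immiscible fluids are driven together through a porous medium for a long time, the flow becomes steady: interfaces keep moving, but averages no longer change\cite{AP95,T09}. Such a state is described by the nonwetting saturation $S$, the nonwetting fractional flow $F$ and the pressure drop $P$, normalized by its single-phase value at the same flux. Knudsen and Hansen\cite{KH02,KH04} saw in network simulations that $P\simeq A\,dF/dS+B$, and that $P$ is nearly quadratic in $F$. From this they inferred
\begin{equation}
\label{eq:kh}
\frac{d^2F}{dS^2}-(2aF+b)\frac{dF}{dS}=0,
\end{equation}
whose solution is a logistic curve. The coefficients were fitted, and the two observations held in a central range of saturations.

The search for such relations has since centered on the co-moving velocity $v_m$\cite{H18}. Experiments and simulations give $v_m\simeq a_m+b_mv'$, where $v'$ is the derivative of the mean velocity with respect to wetting saturation\cite{R22,A23}. This law is also empirical. Hansen\cite{H24} obtained its form from a scaling assumption, and left open why $b_m$ is typically $0.6$--$0.8$. The accompanying statistical mechanics starts from a maximum entropy principle; see\cite{HS26} for a review. On the pore level, the steady distribution in a single tube is known to be inversely proportional to the flux\cite{S13}, and Savani \emph{et al.}\cite{S17} carried this form over to networks. Even without surface tension, the effective viscosity of a network has been obtained only from mean field theory and from fits\cite{S19}. Here we solve a network model in which all tubes are coupled through Kirchhoff's laws, and derive the relation between $S$, $F$ and $P$ from its dynamics.

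The medium is a connected network of $T$ tubes and $n$ nodes with periodic boundary conditions, as in\cite{KH04}. It has $\beta=T-n+1$ independent loops, and every tube lies on some loop. Dimension, topology, radii and lengths are otherwise arbitrary. A pressure drop $\Delta P$ is applied across a cut. We put $h_e=\pm1$ if tube $e$ crosses the cut, according to its orientation, and $h_e=0$ otherwise. With $q_e$ the flux and $s_e$ the nonwetting saturation of the tube, the total and nonwetting fluxes are $Q=\sum h_eq_e$ and $Q_{\rm nw}=\sum h_eq_es_e$. Then $F=\langle Q_{\rm nw}\rangle/\langle Q\rangle$ and $P=Q_0/\langle Q\rangle$, where $Q_0>0$ is the flux of the pure wetting phase at the same $\Delta P$.

Every network simulator needs a rule for transport through the nodes. Ours is as follows. The fluid consists of $N$ slugs of equal volume, taken as the unit, of which $K$ are nonwetting. They move through the tubes in single file. A node has a fixed volume, at least equal to the number of tube mouths that open into it. It holds the protruding part of one slug at each mouth, and a stock of whole slugs, which is therefore never empty. A slug that has completely left a tube joins the stock. When a tube has completely swallowed a slug, the next one is drawn from the stock. In both events the slug concerned and the stock are shuffled at random. The rule is local, conserves both phases and permits flow reversal. We take the volumes to be generic, so that no two mouths always have their events simultaneously.

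The pressure drop along a tube is $\Delta p_e=R_eq_e$. The resistance $R_e$ may be any function of the content of the tube that is smooth between events, bounded, and bounded away from zero. Our standard choice is
\begin{equation}
\label{eq:tube}
R_e=r_e\left[1+(M-1)s_e+\frac{\kappa\,\nu_e}{2V_e}\right].
\end{equation}
Here $r_e$ is the single-phase resistance, $M=\mu_{\rm nw}/\mu_{\rm w}$, $V_e$ is the volume of the tube, and $\nu_e$ is the number of menisci in it, that is, of boundaries between unlike slugs. For $\kappa=0$ this is the Washburn law of\cite{A98,KH04} at infinite capillary number Ca. For $\kappa>0$ each meniscus adds the resistance of $\kappa/2$ wetting slugs, much as in models of droplet traffic\cite{SA08}. The static capillary pressure is added later. We also allow a pressure noise $\xi_e=\pm\eta$ in each tube, changing sign at independent Poisson times. The averages will not depend on $\eta\ge0$.

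Let $\bar R_e(f)$ be the mean of $R_e$ over a uniformly positioned train of slugs, each independently nonwetting with probability $f$. We call the tubes \emph{similar} if $\bar R_e(f)=r_e\,p(f)$ with a common function $p$. A tube contains $V_e$ slug boundaries on average, so Eq.~(\ref{eq:tube}) gives similar tubes for any $r_e$ and $V_e$, with
\begin{equation}
\label{eq:p}
p(f)=1+(M-1)f+\kappa f(1-f).
\end{equation}

Our main result is that every such network of similar tubes has $P=p(F)$ and obeys
\begin{equation}
\label{eq:main}
(S-F)\frac{dF}{dS}=\lambda F(1-F)\frac{d\ln P}{dS},
\qquad \lambda=\frac{\beta}{N},
\end{equation}
for all $0<S<1$. The node volumes imply $N>2T\ge2\beta$, so $\lambda<1/2$. The equation is exact in a grand canonical ensemble of steady states, defined below. For the tube law (\ref{eq:tube}) we also show that its solution describes a single closed system, with an error in $S$ smaller than $2/N$.

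Two results underlie Eq.~(\ref{eq:main}). To state them, choose a spanning tree. Each of the $\beta$ remaining tubes closes one loop. Let the column vector $\theta$ contain the volumes displaced around these loops, and let the row vector $\ell_e$, with entries $0,\pm1$, record how they pass through tube $e$. The volume displaced through that tube is $x_e=\ell_e\theta$, and $q_e=\ell_e\dot\theta$. Summing pressure drops around the loops gives
\begin{gather}
\label{eq:loops}
D\dot\theta=u,\\
D=\sum_eR_e\,\ell_e^{\sf T}\ell_e,\qquad
u=\sum_e(\Delta P\,h_e+\xi_e)\,\ell_e^{\sf T},\nonumber
\end{gather}
with $D$ positive definite. The positions of the slug boundaries and the sizes of the stocks have period one in each component of $\theta$, which therefore lives on a torus. Events occur on walls $x_e={\rm const}$, one for each mouth, and the walls divide the torus into cells. A configuration consists of $\theta$ and a list $\chi$, where $\chi_i=1$ if the $i$th of the $N$ places holds a nonwetting slug and $\chi_i=0$ otherwise.

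The first result is the steady state itself. \emph{For each $K$, the probability density proportional to}
\begin{equation}
\label{eq:Z}
Z(\theta,\chi)=\det D,
\end{equation}
\emph{with $\xi$ independent and uniform, is stationary. For every $\eta>0$ it is ergodic, so it gives the time averages for almost every initial configuration.} The function $Z$ is Kirchhoff's determinant\cite{K47} for the instantaneous resistances. For a single loop it is proportional to $1/Q$, as in\cite{S13,S17}. For several loops it is in general not.

To prove stationarity, solve Eq.~(\ref{eq:loops}) in the form
\begin{equation}
\label{eq:border}
Zq_e=-\det\begin{pmatrix}D&u\\ \ell_e&0\end{pmatrix}.
\end{equation}
Subtracting multiples of the last row from the others removes the term $R_e\ell_e^{\sf T}\ell_e$ from $D$. Hence $Zq_e$ does not depend on $R_e$. Within a cell, and at fixed $\chi$, each $R_e$ is a function of $x_e$ alone. The chain rule then gives
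\begin{equation}
\label{eq:div}
\nabla_\theta\cdot(Z\dot\theta)
=\sum_e\frac{dR_e}{dx_e}\,\frac{\partial(Zq_e)}{\partial R_e}=0,
\end{equation}
which is an instance of Piola's identity for cofactors. The probability current through a wall belonging to tube $e$ is proportional to $Zq_e$. It depends only on the contents of the other tubes, which the event leaves unchanged. It is thus equal on both sides and for all lists related by the shuffle, even if $R_e$ jumps. A random permutation preserves uniform weights, so the incoming and outgoing currents match for every $\chi$. The currents are bounded and distinct walls intersect in codimension two. Trajectories that meet two walls at once, or infinitely many in a finite time, therefore have probability zero. This proves stationarity for each fixed $\xi$. As $Z$ does not involve $\xi$, it also holds when $\xi$ flips.

To prove ergodicity, let $I$ be the indicator function of an invariant set, ignoring sets of measure zero. A flip does not move the fluid, so $I$ is independent of $\xi$. Within a cell, $I$ is then constant along $\dot\theta$ for every value of $\xi$. The differences between these velocities include the vectors $2\eta D^{-1}\ell_e^{\sf T}$, which span all directions. So $\nabla_\theta I=0$ as a distribution, and $I$ depends only on the cell and on $\chi$. Flipping $\xi_e$ changes $q_e$ by $\pm2\eta\,\ell_eD^{-1}\ell_e^{\sf T}\ne0$, so every wall is crossed in at least one direction. Hence $I$ is unchanged by passing a wall, with any outcome of the shuffle.

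It remains to show that such passages, taken in either direction, connect all configurations. They clearly connect all cells. Now label the slugs. If two slugs can be brought into the same shuffle, they can be interchanged with all others left in place: go there, swap them, and retrace the path. Select one slug in each stock and keep it there, which is possible since no stock runs empty. Any other slug in that stock shares its next shuffle. Any slug in an adjacent tube is brought to it by displacing fluid around a loop through that tube. Since the network is connected, these transpositions link all $N$ slugs and generate every permutation. Thus $I$ is constant.

The second result is that averages in this state reduce to a single resistor network. Let ${\rm E}$ denote the average over uniform $\theta$ and $\xi$ and over independent $\chi_i$ of mean $f$. Then
\begin{gather}
\label{eq:avg}
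{\rm E}[Z]=\bar Z,\qquad {\rm E}[Zq_e]=\bar Z\bar q_e,\\
{\rm E}[Zq_es_e]=f\bar Z\bar q_e,\nonumber
\end{gather}
where $\bar Z$ and $\bar q_e$ belong to the noiseless network with fixed resistances $\bar R_e(f)$.

Indeed, each resistance enters the matrices in Eqs.~(\ref{eq:Z}) and (\ref{eq:border}) through a term of rank one. The determinants are therefore sums of products of distinct resistances. A product occurs only if the corresponding vectors $\ell_e$ are linearly independent, because the degree of the determinant in a set of resistances cannot exceed the rank of their vectors. For linearly independent integer vectors, the $x_e$ modulo one are independent and uniform. Different tubes also contain different slugs. The average of each product is thus the product of the averages. The noise enters linearly and averages to zero. This gives the first two identities. The third follows because $Zq_e$ does not involve the slugs in tube $e$, and $s_e$ has mean $f$ at every $\theta$.

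We now combine the two results. The average $\langle X\rangle={\rm E}[ZX]/{\rm E}[Z]$ is a mixture of the steady states with different $K$. This is our grand canonical ensemble, with $S=\langle K\rangle/N$. Equation~(\ref{eq:avg}) gives $F=f$ and $\langle Q\rangle=\sum h_e\bar q_e$. Differentiating the weights $f^K(1-f)^{N-K}$ gives ${\rm E}[Z(K-Nf)]=f(1-f)\,d\bar Z/df$, so that
\begin{equation}
\label{eq:general}
S=F+\frac{F(1-F)}{N}\,\frac{d\ln\bar Z}{dF}.
\end{equation}
This holds whether or not the tubes are similar. Differentiating $\langle K\rangle$ in the same way gives $dS/dF={\rm Var}(K)/[NF(1-F)]>0$, so $F$ is a smooth increasing function of $S$. For similar tubes all mean resistances share the factor $p(F)$. Hence $P=p(F)$ and $\bar Z\propto P^\beta$, and
\begin{equation}
\label{eq:SF}
S=F+\lambda F(1-F)\frac{d\ln P}{dF}.
\end{equation}
Multiplication by $dF/dS$ yields Eq.~(\ref{eq:main}). In particular, the fractional flow curve determines the pressure by one integration, and with it both relative permeabilities, $(1-F)/P$ and $MF/P$.

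For the tube law (\ref{eq:tube}) the pressure is exactly quadratic in $F$ for every $M$, which is the second observation of\cite{KH04}. Define $m_1,m_2>0$ by $m_1+m_2=1+M+\kappa$ and $m_1m_2=M$. Then $p(F)=(1-F+m_1F)(1-F+m_2F)$, and the solution is
\begin{equation}
\label{eq:solution}
S=(1-2\lambda)F+\lambda\sum_{j=1}^2\frac{m_jF}{1-F+m_jF}.
\end{equation}
The disorder in the resistances has dropped out. As $\kappa\to\infty$ the curve tends to $F=(S-\lambda)/(1-2\lambda)$ for $\lambda<S<1-\lambda$, so each phase acquires a residual saturation $\lambda$.

A closed system has one value of $S=K/N$, with $0<K<N$. Let $F$ and $P$ now be its steady values, and let $S_*(F)$ be the right side of Eq.~(\ref{eq:solution}). We claim that
\begin{equation}
\label{eq:finite}
|S-S_*(F)|<\frac2N,\quad
0\le P-p(F)\le\frac{\kappa}{2(N-2\beta)}.
\end{equation}
We use Darroch's theorem\cite{D64}: for a sum of independent Bernoulli variables, each most probable value lies within one of the mean. Let $C_k$ be the coefficients of a product $\prod_j(1+t_jz)$ with $t_j>0$, and put $y=C_{k-1}/(C_{k-1}+C_k)$. At $z=y/(1-y)$ the weights $C_iz^i$ describe such a sum. They are log-concave and equal at $k-1$ and $k$, so both values are most probable. Therefore
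\begin{equation}
\label{eq:darroch}
k-1\le\sum_j\frac{t_jy}{1-y+t_jy}\le k.
\end{equation}
The end cases $y=0$ and $y=1$ hold trivially.

Put $z=f/(1-f)$ and
\[
H(z)=(1+z)^{N-2\beta}\,[(1+m_1z)(1+m_2z)]^{\beta-1},
\]
and let $J=(1+z)H$. Multiplying Eq.~(\ref{eq:avg}) by $(1+z)^N$ gives the generating functions in $K$ of the integrals of $Z$, $ZQ/Q_0$ and $ZQ_{\rm nw}/Q_0$. Up to a common constant they are $(1+m_1z)(1+m_2z)H$, $(1+z)J$ and $zJ$. Extracting the coefficients of $z^K$, we find
\begin{gather*}
F=\frac{J_{K-1}}{J_{K-1}+J_K},\\
P=1+(M-1)F+\frac{\kappa H_{K-1}}{J_{K-1}+J_K}.
\end{gather*}
Apply Eq.~(\ref{eq:darroch}) to $J$ with $k=K$, so that $y=F$. Subtracting the sum in Eq.~(\ref{eq:darroch}) from $NS_*(F)$ leaves $\sum_jm_jF/(1-F+m_jF)-F$, which lies strictly between $-1$ and $2$. This proves the first bound. Next put $y_-=H_{K-2}/J_{K-1}$ and $y_+=H_{K-1}/J_K$. The formula for $P$ becomes
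\[
P-p(F)=\kappa F(1-F)(y_+-y_-).
\]
Apply Eq.~(\ref{eq:darroch}) to $H$ with $k=K-1$ and $k=K$. The sum increases by between $0$ and $2$ from $y_-$ to $y_+$, and its slope is at least $N-2\beta$. This proves the second bound.

We next restore the static capillary pressure of hourglass shaped tubes\cite{A98,KH04}. The tube law becomes $\Delta p_e=R_eq_e+\epsilon c_e$, with $\epsilon\propto1/{\rm Ca}$, and we set $\eta=0$. Here $c_e$ is the signed sum over the menisci of a smooth function $p_c$ of position that vanishes at both ends of the tube. Consider first a bundle of identical tubes, each returning to a single node after one lap. Every tube then has the pressure drop $\Delta P$. If $\Delta P>\max\epsilon c_e$, it behaves as a tube of resistance $R_e/(1-\epsilon c_e/\Delta P)$, which is again a function of its content. Equation~(\ref{eq:main}) at fixed $\Delta P$ is therefore exact for the bundle, for every $M$ and all the way down to the capillary threshold.

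For general networks we have a perturbative result. Let $M=1$ and $\kappa=0$, and suppose that no single-phase flux $q_e^0$ vanishes. Then $q_e=q_e^0-\epsilon\sum_gG_{eg}c_g$, with constant $G_{eg}=\ell_eD^{-1}\ell_g^{\sf T}$. Let $d_{ei}$ be the change in $p_c$ across the part of slug $i$ that lies in tube $e$. These changes sum to zero, so $c_e=\sum_i(\chi_i-f)d_{ei}$, and $c_e$ is continuous at events. Put $\Gamma_e={\rm E}\sum_id_{ei}^2$ and $w_e=G_{ee}/q_e^0$, and replace $Z$ by
\begin{equation}
\label{eq:rho}
\rho=1+\sum_e\left(\epsilon w_ec_e+\epsilon^2w_e^2c_e^2\right).
\end{equation}
The $\chi_i-f$ are independent, with first three moments $0$, $f(1-f)$ and $f(1-f)(1-2f)$. In ${\rm E}[\rho q_e(s_e-f)]$, the terms of order $\epsilon$ and $\epsilon^2$ that survive averaging carry the factor $q_e^0w_e-G_{ee}=0$. Thus $F=f+O(\epsilon^3)$. Averaging $Q$ and $K$, and using $\sum_eh_eG_{eg}=q_g^0/\Delta P$, we get to the same accuracy
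\begin{equation}
\label{eq:cap}
\begin{split}
P&=1+\kappa_cF(1-F),\\
S&=F+\lambda_c\kappa_cF(1-F)(1-2F),
\end{split}
\end{equation}
where
\[
\kappa_c=\frac{\epsilon^2\sum G_{ee}\Gamma_e}{Q_0\Delta P},\qquad
\lambda_c=\frac{Q_0\Delta P}{N}\,\frac{\sum w_e^2\Gamma_e}{\sum G_{ee}\Gamma_e}.
\]
This is Eq.~(\ref{eq:SF}) to order $\epsilon^2$, with $\lambda_c$ in place of $\lambda$. If all tubes are equivalent by symmetry, the identities $\sum r_eG_{ee}=\beta$ and $\sum r_e(q_e^0)^2=Q_0\Delta P$ give $\lambda_c=\beta/N$ once more.

These averages are steady in the following sense: an ensemble started from $\rho$ obeys Eq.~(\ref{eq:cap}) up to $o(\epsilon^2)$ at every fixed later time. The currents match at the walls, since the $c_e$ are continuous. Inside the cells, the choice of $w_e$ cancels the single-tube terms of the divergence and leaves
\begin{gather*}
\nabla_\theta\cdot(\rho\dot\theta)=-\epsilon^2W+O(\epsilon^3),\\
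W=\sum_e\sum_{g\ne j}G_{eg}w_j\frac{\partial(c_gc_j)}{\partial x_e}.
\end{gather*}
Let $X$ be $K$, $Q$ or $Q_{\rm nw}$, and let $X_t$ be its expectation at time $t$ given the initial configuration. The continuity equation gives
\[
{\rm E}[\rho X_t]-{\rm E}[\rho X]=\epsilon^2\int_0^t{\rm E}[WX_\tau]\,d\tau+O(\epsilon^3).
\]
Almost every unperturbed trajectory crosses the walls transversally and one at a time. So $X_\tau$ converges, boundedly and almost everywhere, to its value at $\epsilon=0$. That value is affine in $\chi$, because the unperturbed motion permutes the slugs regardless of phase. But $W$ consists of products $(\chi_i-f)(\chi_k-f)$ with $i\ne k$, so ${\rm E}[WX_\tau]\to0$, as required. We have not shown that this estimate is uniform in time.

We can now compare with the relations in the literature, using the tube law (\ref{eq:tube}). Equation~(\ref{eq:kh}) says that $dF/dS$ is a quadratic polynomial in $F$. The exact expression is
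\begin{equation}
\label{eq:slope}
\frac{dF}{dS}=\Big[1-2\lambda+\lambda\sum_{j=1}^2\frac{m_j}{(1-F+m_jF)^2}\Big]^{-1}.
\end{equation}
This rational function is bounded at infinity. It is therefore a polynomial only if it is constant, which requires $M=1$ and $\kappa=0$. To first order in $\delta=M-1$ and $\kappa$, however, Eq.~(\ref{eq:SF}) gives
\[
\frac{dF}{dS}=1-\lambda(\delta+\kappa)+2\lambda(\delta+3\kappa)F-6\lambda\kappa F^2.
\]
Equation~(\ref{eq:kh}) is thus the first-order truncation of the exact law, with
\begin{equation}
a=-6\lambda\kappa,\qquad b=2\lambda(\delta+3\kappa).
\end{equation}
For matched viscosities we also recover $P=A\,dF/dS+B$ to this order, with $A=1/(6\lambda)$. By Eq.~(\ref{eq:cap}) the same holds for weak static capillary pressure, with $\kappa_c$ and $\lambda_c$.

The mean velocity at fixed $\Delta P$ is $v\propto1/P$, and the phase velocities are $v_{\rm nw}=vF/S$ and $v_{\rm w}=v(1-F)/(1-S)$. The co-moving velocity is $v_m=v'+v_{\rm nw}-v_{\rm w}$, where $v'=-dv/dS$\cite{H18,H24}. Equation~(\ref{eq:main}) turns this into
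\begin{equation}
\label{eq:vm}
v_m=\left[1-\lambda\,\frac{F(1-F)}{S(1-S)}\,\frac{dS}{dF}\right]v'.
\end{equation}
For small $\delta$ and $\kappa$ we obtain the linear law, with $a_m=0$ and
\begin{equation}
b_m=1-\beta/N.
\end{equation}
In this model the slope is thus fixed by topology and slug volume. For $\kappa=0$ and any $M$, Eq.~(\ref{eq:SF}) gives
\begin{equation}
\label{eq:ratios}
\frac SF=\frac{(1-\lambda)P+\lambda M}{P},\quad
\frac{1-S}{1-F}=\frac{(1-\lambda)P+\lambda}{P},
\end{equation}
and $P^2\,dS/dF=(1-\lambda)P^2+\lambda M$. Hence
\[
\frac{v_m}{v'}=1-\lambda+\frac{\lambda^2(1-\lambda)(P-1)(M-P)}{[(1-\lambda)P+\lambda M]\,[(1-\lambda)P+\lambda]}.
\]
For $M\ne1$ the last term vanishes at $S=0$ and $S=1$, where $v'$ takes different values, and it is positive in between. So the linear law is not exact. The inequality of arithmetic and geometric means, applied to numerator and denominator, bounds the term by $\lambda(\sqrt M-1)^2/(\sqrt M+1)^2$. For $M=4$ this is only $\lambda/9$, which would be hard to detect.

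Equation~(\ref{eq:ratios}), together with $F(M-P)+(1-F)(1-P)=0$, also gives the effective viscosity $\mu_{\rm w}P$ at infinite Ca:
\begin{equation}
\label{eq:brug}
\frac{S\,(M-P)}{P+\lambda(M-P)}+\frac{(1-S)(1-P)}{P+\lambda(1-P)}=0.
\end{equation}
This is Bruggeman's formula\cite{B35} with depolarization factor $\lambda$. For frozen random networks it is an approximation\cite{K73}, but for the flowing mixture it is exact. Sinha \emph{et al.}\cite{S19} fitted their simulations by $P^\alpha=1-S+SM^\alpha$. Expanding Eq.~(\ref{eq:brug}) gives $P=1+\delta S-\lambda\delta^2S(1-S)+O(\delta^3)$, which matches that form when $\alpha=1-2\lambda$. They found $\alpha=1$ for small bubbles, falling to $0.6$ for large ones in two dimensions. This is the predicted trend, and $\alpha=0.6$ corresponds to $b_m=(1+\alpha)/2=0.8$, at the upper end of the reported range. Their node rules differ from ours, so the agreement is only indicative.

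The choice of driving ensemble was stressed in\cite{KH04}. Without static capillary pressure it has no effect here. Equation~(\ref{eq:loops}) is linear in the driving, so letting $\Delta P$ vary in time only changes the clock, provided that the amplitude and flipping rate of any noise are scaled along with it. Both $F$ and $\int\Delta P\,dt/\int Q\,dt$ are unaffected. Constant pressure, constant flux and constant Ca therefore give the same curves.

In conclusion, we have found the exact steady state of an interacting pore network model, and from it a differential equation for the fractional flow that has no fitted coefficient and holds at all saturations. The proof requires slugs of equal volume and nodes that treat the two phases alike. It does not reach networks at low Ca, where menisci are pinned and the flow becomes glassy\cite{S26}, and it does not account for the asymmetry between the phases reported in\cite{KH02}. Whether Eq.~(\ref{eq:main}) remains a good approximation there can be tested directly: a plot of $S-F$ against $F(1-F)\,d\ln P/dF$ should be a straight line through the origin.

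\end{document}
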